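\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Multiplicity, multiplier ideals, and half the log canonical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05; Secondary 13H15, 14F18, 13A35.}
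\keywords{Multiplier ideal, Samuel multiplicity, mixed multiplicity, log canonical threshold.}

\begin{abstract}
Let $\fa$ be an $\mm$-primary ideal in an $n$-dimensional regular local ring $(R,\mm)$, essentially of finite type over a field of characteristic zero. De Fernex proved that $e(\fa)\ge (n+k)^n/c^n$ if $\J(\fa^c)\subseteq\mm^{k+1}$. We prove the stronger inequality $e(\fa)\ge (n+2k)^n/(2c-\sigma)^n$, where $\sigma$ is the Demailly--Pham invariant of $\fa$, assuming only that the colength of $\J(\fa^c)$ is at least that of $\mm^{k+1}$. The gain over de Fernex's bound has the best possible coefficient. Using the Frobenius morphism, we show that $\sigma$ can be replaced by the log canonical threshold itself, exactly in dimension two and up to a factor $1+O(k^{-2})$ in each higher dimension. We also extend de Fernex's formula on lengths from dimension at most three to all dimensions.
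\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\mm)$ be a regular local ring of dimension $n\ge1$, essentially of finite type over a field of characteristic zero, and let $\fa$ be an $\mm$-primary ideal. The multiplier ideals $\J(\fa^c)$, for $c\in\Q_+$, form a decreasing family, which becomes nontrivial when $c$ reaches the log canonical threshold $\lct(\fa)$. The Samuel multiplicity $e(\fa)$ limits the speed at which this family decreases. De Fernex, Ein and Musta\c t\u a \cite{dFEM1} proved that $\lct(\fa)\,e(\fa)^{1/n}\ge n$, and the main theorem of de Fernex \cite{dF} says that
\begin{equation}\label{dF}
c\,e(\fa)^{1/n}\ge n+k\qquad\text{if}\qquad\J(\fa^c)\subseteq\mm^{k+1}.
\end{equation}

The case $k=0$ has since been refined. Write $e_j=e_j(\fa)$ for the mixed multiplicity of $j$ copies of $\fa$ and $n-j$ copies of $\mm$. Thus $e_0=1$, $e_1$ is the order of $\fa$, and $e_n=e(\fa)$. Demailly and Pham \cite{DP} proved the first inequality in
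\begin{equation}\label{DP}
\lct(\fa)\ \ge\ \sigma(\fa):=\frac{e_0}{e_1}+\frac{e_1}{e_2}+\dots+\frac{e_{n-1}}{e_n}\ \ge\ \frac{n}{e(\fa)^{1/n}},
\end{equation}
and the second compares an arithmetic mean with a geometric mean. Baily \cite{Bai1} extended their result to positive characteristic, and the case of equality was recently settled by Pham \cite{Pha} and Baily \cite{Bai2}. The paper \cite{Pha} also bounds weighted thresholds. These detect when $\J(\fa^c)$ ceases to contain a power of $\mm$, which is a different condition from the one in \eqref{dF}.

The number $\sigma(\fa)e(\fa)^{1/n}-n$ is positive unless the integral closure of $\fa$ is a power of $\mm$. Our first result is that half of this excess persists along the whole family of multiplier ideals. Binomial coefficients with a real upper entry are understood as polynomials, and we recall that $\ell(R/\mm^{k+1})=\binom{n+k}{n}$ for $k\in\N$.

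\begin{thm}\label{intro-main}
Let $c\in\Q_+$, and let $k\ge0$ be a real number such that $\ell(R/\J(\fa^c))\ge\binom{n+k}{n}$. Then
$$
e(\fa)\ge\Bigl(\frac{n+2k}{2c-\sigma(\fa)}\Bigr)^n.
$$
Equivalently,
\begin{equation}\label{excess}
c\,e(\fa)^{1/n}-(n+k)\ \ge\ \tfrac12\bigl(\sigma(\fa)\,e(\fa)^{1/n}-n\bigr).
\end{equation}
\end{thm}

In no dimension $n\ge2$ can the coefficient $1/2$ be increased (Example~\ref{eg-half}), and the cases of equality are described in Theorem~\ref{main}. Under the stronger hypothesis of \eqref{dF} we also prove that $c\ge\sigma(\fa)+k/e_1$, which is optimal for every ideal $(x_1^{a_1},\dots,x_n^{a_n})$; see Theorem~\ref{order}.

In view of \eqref{DP}, one would like to replace $\sigma(\fa)$ by the log canonical threshold. Degeneration to monomial ideals, on which \cite{dFEM1,dF,DP} and Theorem~\ref{intro-main} rest, may lower the threshold, so a different argument is needed. We give one that uses arcs, reduction modulo $p$, and a confluent Vandermonde determinant.

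\begin{thm}\label{intro-lct}
Under the assumptions of Theorem~\ref{intro-main},
$$
e(\fa)\ \ge\ \frac{(n+2k)\,(2k+2)(2k+4)\cdots(2k+2n-2)}{\bigl(2c-\lct(\fa)\bigr)^n}.
$$
\end{thm}

The $n-1$ factors $2k+2j$ have arithmetic mean $n+2k$. So the numerator equals $(n+2k)^n$ when $n\le2$, and for fixed $n$ it is $(n+2k)^n(1+O(k^{-2}))$. We do not know whether it can always be replaced by $(n+2k)^n$ when $n\ge3$. It can when $\J(\fa^c)\subseteq\mm^{k+1}$ and $k\ge n/2$ (Corollary~\ref{cor-lct}).

The following formula was proved in \cite{dF} for $n\le3$, and it was suggested there that it might hold in general.

\begin{thm}\label{intro-length}
If $\J(\fa)\ne R$, then $\ell(R/\fa)\ge\ell\bigl(R/\J(\fa)\mm^{n-1}\bigr)$.
\end{thm}

In the last section we show that Theorems~\ref{intro-main} and~\ref{intro-length} also hold for the generalized test ideals of Hara and Yoshida in positive characteristic.

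\section{Monomial ideals and their degenerations}\label{S-monomial}

The set $\N$ contains zero, and $\R^n_+=(\R_{\ge0})^n$. We write $\ee_1,\dots,\ee_n$ for the standard basis, $\ee=\sum\ee_i$, $|u|=\sum u_i$ for $u\in\R^n_+$, and $a_+=\max\{a,0\}$.

A \emph{weight} is a vector $w$ with $w_1\ge\dots\ge w_n>0$. For a finite nonempty set $W$ of weights, put
$$
\phi_W(u)=\min_{w\in W}w\cdot u,\qquad K_W=\{u\in\R^n_+\mid\phi_W(u)\le1\}.
$$
We call $K=K_W$ a \emph{corner}, and $\rho(K)=(n!\Vol K)^{1/n}$ its \emph{radius}. The function $\phi_W$ is homogeneous and superadditive. Since $K$ contains the simplex $\{w\cdot u\le1\}$ for each $w\in W$,
\begin{equation}\label{amgm}
\rho(K)\ge(w_1\cdots w_n)^{-1/n}\ge n/|w|\qquad(w\in W).
\end{equation}

Suppose $n\ge2$, and let $y_0=\max_{w\in W}1/w_1$. For $0\le y<y_0$, the sets
$$
K_y=\{u'\in\R^{n-1}_+\mid(y,u')\in K\},\qquad K^y=\{u\in\R^n_+\mid u+y\ee_1\in K\}
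$$
are corners. Denote their radii by $r(y)$ and $\rho(y)$, and set $r(y)=\rho(y)=0$ for $y\ge y_0$. Then
\begin{equation}\label{fubini}
\rho(y)^n=n\int_y^\infty r(v)^{n-1}\,dv.
\end{equation}
The convexity in the next lemma is a case of the Brunn--Minkowski inequality for coconvex sets; see \cite{KT}.

\begin{lem}\label{slices}
The functions $r$ and $\rho$ are continuous and convex on $[0,\infty)$. Moreover $r(y+h)\le(r(y)-h)_+$ for $y,h\ge0$, and $\rho(y)\le r(y)$.
\end{lem}

\begin{proof}
Put $w'=(w_2,\dots,w_n)$. In polar coordinates, $r(y)$ is the $L^{n-1}$-norm of
$$
\theta\longmapsto\max_{w\in W}\frac{(1-yw_1)_+}{w'\cdot\theta}
$$
for the uniform probability measure on $\{\theta\in\R^{n-1}_+\mid|\theta|=1\}$. This expression is nonnegative, continuous and convex in $y$, hence so is $r$. The same argument applies to $\rho$.

Let $\Delta=\{u'\in\R^{n-1}_+\mid|u'|\le1\}$, which has radius $1$. Since $w_1$ is the largest entry of each weight, $K_{y+h}+h\Delta\subseteq K_y$ when $y+h<y_0$. The classical Brunn--Minkowski inequality gives $r(y+h)+h\le r(y)$. The last assertion now follows from \eqref{fubini}.
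\end{proof}

Lengths, mixed multiplicities and multiplier ideals are compatible with completion and with extension of the coefficient field (for multiplier ideals, see \cite[Proposition~1.9]{JM}). As in \cite{dFEM1,dF}, we may therefore regard $\fa$ as an $\mm$-primary ideal of $S=\kappa[x_1,\dots,x_n]$, where $\mm=(x_1,\dots,x_n)$ and $\kappa$ is algebraically closed and uncountable. We choose very general linear coordinates. Then $e_j$ is the multiplicity of $\fa$ in $S/(x_{j+1},\dots,x_n)$, and Teissier's inequalities say that $e_{j-1}/e_j$ is nonincreasing in $j$; see \cite[Chapter~17]{HS}.

We use the negative lexicographic order, as in \cite{Biv}: $x^u\succ x^v$ if the last nonzero entry of $u-v$ is negative. For an ideal $I\supseteq\mm^N$, let $\ini(I)$ be the ideal spanned by the largest monomials of the elements of $I$. It is the flat limit of $I$ under $x_i\mapsto t^{\omega_i}x_i$ as $t\to0$, for integers $0<\omega_1\ll\dots\ll\omega_n$. Monomials in $x_1,\dots,x_j$ are larger than all other monomials, so
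\begin{equation}\label{restriction}
\ell\bigl(S/(I,x_{j+1},\dots,x_n)\bigr)=\ell\bigl(S/(\ini(I),x_{j+1},\dots,x_n)\bigr)\qquad(1\le j\le n).
\end{equation}
The monomials outside a monomial ideal are called \emph{standard}. A monomial ideal is \emph{strongly stable} if it is preserved by replacing one factor $x_j$ of a monomial by $x_i$ with $i<j$.

\begin{lem}\label{borel}
Let $I$ be $\mm$-primary. In general coordinates, the Newton polyhedron of $\ini(I)$ is $\{u\in\R^n_+\mid\phi_W(u)\ge1\}$ for a finite set $W$ of weights. In characteristic zero, $\ini(I)$ is strongly stable.
\end{lem}

\begin{proof}
We recall the argument of Galligo and Bayer--Stillman (cf.\ \cite[Section~15.9]{Eis}), since our order is not a well-ordering. Let $V$ be the span of the $\mathrm{GL}_n$-orbit of the Pl\"ucker vector of $I/\mm^N\subseteq S/\mm^N$, and let $V_0$ be its piece of lowest $\omega$-degree. A general vector in the orbit has a nonzero component in $V_0$, and this component is the Pl\"ucker vector of the corresponding initial ideal. For $i<j$, the substitution $x_j\mapsto x_j+x_i$ changes a homogeneous vector only by terms of lower $\omega$-degree. Hence it fixes $V_0$ pointwise and preserves $\ini(I)$. In characteristic zero, strong stability follows by expanding binomials.

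In any characteristic it follows that the exponents of $\ini(I)$, and hence its Newton polyhedron, are preserved by the linear map $u\mapsto u+u_j(\ee_i-\ee_j)$. A facet that is not in a coordinate hyperplane has an equation $w\cdot u=1$ with all $w_i>0$. Applying the map to a point of this facet with positive coordinates gives $w_i\ge w_j$.
\end{proof}

If a monomial ideal $\fb$ has Newton polyhedron $\{\phi_W\ge1\}$, then Howald's theorem \cite{How} says that $\J(\fb^c)$ is monomial and
\begin{equation}\label{howald}
x^u\notin\J(\fb^c)\iff\phi_W(u+\ee)\le c.
\end{equation}
We also need the inclusion of \cite[Lemma~2.3]{dFEM2} and \cite[Section~1]{dF}:
\begin{equation}\label{semi}
\J(\ini(I)^c)\subseteq\ini(\J(I^c)).
\end{equation}
Its proof applies to our order. Indeed, if $\mathfrak A\subset S[t]$ defines the flat degeneration of $I$, then $\J(\mathfrak A^c)$ agrees with the ideal of the flat degeneration of $\J(I^c)$ where $t\ne0$, and so is contained in it. Now apply the restriction theorem \cite[Section~9.5.A]{Laz} along $t=0$.

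The next proposition collects what we need from degeneration. The use of powers of $\fa$ goes back to \cite{dFEM1,Mus}, and the estimate for $|w|$ is in essence the toric step of \cite{DP}.

\begin{prop}\label{model}
If $J=\J(\fa^c)$ is a proper ideal, there is a finite set $W$ of weights such that:
\begin{enumerate}
\item[(a)] $\rho(K_W)^n\le e(\fa)$;
\item[(b)] $w_1\ge1/e_1$ and $|w|\ge\sigma(\fa)$ for all $w\in W$;
\item[(c)] $\phi_W(u+\ee)\le c$ whenever $x^u\notin\ini(J)$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $0<\epsilon<1$, choose $m$ such that
$$
j!\,\ell\bigl(S/(\fa^m,x_{j+1},\dots,x_n)\bigr)\le(1+\epsilon)^jm^je_j\qquad(1\le j\le n).
$$
Let $W_0$ be the set of weights attached to $\ini(\fa^m)$ by Lemma~\ref{borel}, and put $W_\epsilon=(1+\epsilon)mW_0$. Identify $\R^j$ with the span of $\ee_1,\dots,\ee_j$. The unit cubes based at the exponents of the standard monomials in $x_1,\dots,x_j$ cover $\{\phi_{W_0}<1\}\cap\R^j_+$. By \eqref{restriction}, it follows that $j!\Vol(K_{W_\epsilon}\cap\R^j)\le e_j$. This gives (a) for $W_\epsilon$, and it shows that
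$$
w_1\cdots w_j\ge1/e_j\qquad(w\in W_\epsilon,\ 1\le j\le n).
$$
Put $b_j=e_{j-1}/e_j$. The partial sums of the sequence $\log(w_j/b_j)$ are nonnegative, and $b_j$ is nonincreasing. Summation by parts gives
$$
|w|-\sigma(\fa)=\sum(w_j-b_j)\ge\sum b_j\log(w_j/b_j)\ge0.
$$
So (b) holds for $W_\epsilon$.

Apply \eqref{howald} and \eqref{semi} to $\fa^m$ with exponent $c/m$. For each of the finitely many $x^u\notin\ini(J)$, we obtain $w_\epsilon(u)\in W_\epsilon$ with $w_\epsilon(u)\cdot(u+\ee)\le(1+\epsilon)c$. These vectors lie in the compact set of weights with $|w|\le2c$ and $w_1\cdots w_n\ge1/e_n$. Let $\epsilon\to0$ along a sequence for which all the $w_\epsilon(u)$ converge, and take $W$ to be the set of limits. The volume of a corner depends continuously on its weights, so (a), (b) and (c) hold.
\end{proof}

We end this section with a version, with a real parameter, of Green's hyperplane restriction theorem \cite{Gre}.

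\begin{lem}\label{green}
Let $I$ be a strongly stable $\mm$-primary ideal, and define $k\ge0$ by $\ell(S/I)=\binom{n+k}{n}$. Then, for $0\le j\le n$ and $i\in\N$,
$$
\ell\bigl(S/(I,x_{j+1},\dots,x_n)\bigr)\le\binom{j+k}{j},\qquad\ell(S/I\mm^i)\le\binom{n+k+i}{n}.
$$
\end{lem}

\begin{proof}
By iteration, it suffices to prove the first inequality for $j=d:=n-1\ge1$. Let $D\subset\N^d$ be the set of exponents of the standard monomials not involving $x_n$, and write $\#D=r=\binom{d+l}{d}$ with $l\ge0$. For $u\in D$ and $0\le a\le u_d$, the monomials $x^u(x_n/x_d)^a$ are standard and pairwise distinct. Hence $\ell(S/I)\ge\sum_{u\in D}(u_d+1)$. The map $u\mapsto u-a\ee_i+a\ee_d$ injects $\{u\in D\mid u_i\ge a\}$ into $\{u\in D\mid u_d\ge a\}$, so $\sum u_d\ge\frac1d\sum|u|$. Moreover
$$
\sum_{u\in D}|u|\ \ge\ \sum_{a\in\N}\Bigl(r-\binom{d+a}{d}\Bigr)_+\ \ge\ \frac{d}{d+1}\,rl.
$$
For the second inequality, regard both sides as functions of $r\ge1$. They agree when $l\in\N$, and the left side is linear in between. The right side is convex, because $d(rl)/dr=l+\bigl(\sum_{i=1}^d\frac1{l+i}\bigr)^{-1}$ increases with $l$. We conclude that $\ell(S/I)\ge r(1+l/n)=\binom{n+l}{n}$, so $l\le k$.

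A minimal generator of $I$ whose last variable is $x_{j+1}$ has the form $vx_{j+1}^a$, where $v$ is a standard monomial in $x_1,\dots,x_j$, and it is determined by $v$. Therefore
$$
\ell(S/I\mm)\le\sum_{j=0}^n\binom{j+k}{j}=\binom{n+k+1}{n}.
$$
Since $I\mm$ is strongly stable, we may iterate.
\end{proof}

\section{Lower bounds for the multiplicity}\label{S-statements}

We now state our results on multiplicities in their complete form, and discuss their sharpness. The first contains Theorem~\ref{intro-main}.

\begin{thm}\label{main}
Let $c\in\Q_+$ and $k\in\R_{\ge0}$, and assume that $\ell(R/\J(\fa^c))\ge\binom{n+k}{n}$. Then
\begin{equation}\label{ineq-main}
e(\fa)^{1/n}\bigl(2c-\sigma(\fa)\bigr)\ge n+2k.
\end{equation}
Equality holds if and only if $k$ and $(n+k)/c$ are integers and $\overline\fa=\mm^{(n+k)/c}$.
\end{thm}

With the hypothesis of de Fernex, we have the following extension of the Demailly--Pham inequality.

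\begin{thm}\label{order}
If $\J(\fa^c)\subseteq\mm^{k+1}$ for some $k\in\N$, then $c\ge\sigma(\fa)+k/e_1$.
\end{thm}

For $\fa=(x_1^{a_1},\dots,x_n^{a_n})$ with $a_1\le\dots\le a_n$ we have $e_j=a_1\cdots a_j$, and \eqref{howald} shows that the converse of Theorem~\ref{order} holds as well.

The next statement contains Theorem~\ref{intro-lct}. For the general element to make sense, we extend the residue field as in Section~\ref{S-monomial}.

\begin{thm}\label{lct}
Suppose that $J=\J(\fa^c)$ is a proper ideal, and let $t\in\mm$ be general. Then
\begin{equation}\label{ineq-lct}
\frac{e(\fa)}{n!}\Bigl(c-\frac{\lct(\fa)}2\Bigr)^n\ \ge\ \ell(R/J)-\frac12\,\ell\bigl(R/(J,t)\bigr).
\end{equation}
If $\ell(R/J)\ge\binom{n+k}{n}$ with $k\ge0$, the right side is at least $\frac1{n!}(k+\frac n2)\prod_{j=1}^{n-1}(k+j)$.
\end{thm}

\begin{cor}\label{cor-lct}
Under the assumptions of Theorem~\ref{main}, the inequality
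$$
e(\fa)^{1/n}\bigl(2c-\lct(\fa)\bigr)\ge n+2k
$$
holds if $n\le2$. It holds in every dimension if $k\ge n/2$ is an integer and $\J(\fa^c)\subseteq\mm^{k+1}$.
\end{cor}

\begin{proof}
The first case follows from Theorem~\ref{lct}. In the second, $\lct(\fa)\le n/e_1$ because $\fa\subseteq\mm^{e_1}$. Theorem~\ref{order} then gives $2c-\lct(\fa)\ge2\sigma(\fa)+(2k-n)/e_1$. Now use $\sigma(\fa)\ge ne(\fa)^{-1/n}$ and $1/e_1\ge e(\fa)^{-1/n}$.
\end{proof}

\begin{eg}\label{eg-half}
Let $n\ge2$ and $\fa=(x_1,\dots,x_{n-1},x_n^a)$. Then $e(\fa)=a$ and $\sigma(\fa)=\lct(\fa)=n-1+1/a$. For an integer $c\ge n$, formula \eqref{howald} gives $\ell(R/\J(\fa^c))=a\binom cn$. Define $k$ by $\binom{n+k}{n}=a\binom cn$. Since $(n!\binom zn)^{1/n}=z-\frac{n-1}2+o(1)$ as $z\to\infty$,
$$
\lim_{c\to\infty}\ \frac{c\,e(\fa)^{1/n}-(n+k)}{\sigma(\fa)e(\fa)^{1/n}-n}=\frac{n-1}2\cdot\frac{a^{1/n}-1}{(n-1+1/a)a^{1/n}-n}\qquad(a\ge2).
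$$
This tends to $1/2$ as $a\to\infty$. So the coefficient in \eqref{excess} is optimal. Rounding $k$ down to an integer does not change this conclusion.
\end{eg}

\begin{eg}
Let $n=2$, $\fa=(x_1x_2,x_1^{2a},x_2^{2a})$ and $c=3/2$. Then $e(\fa)=4a$, $\lct(\fa)=1$ and $\J(\fa^c)=(x_1x_2,x_1^{a+1},x_2^{a+1})$. Both sides of \eqref{ineq-lct} equal $2a$. On the other hand $\sigma(\fa)=(a+1)/2a$. Thus \eqref{ineq-lct} can be an equality when $\sigma(\fa)$ is much smaller than $\lct(\fa)$.
\end{eg}

\section{Proofs of Theorems~\ref{main} and~\ref{order}}\label{S-main}

The idea is to move the lattice points in Howald's formula by $-\ee/2$. This gains $\sigma(\fa)/2$ in the exponent, and it leaves us with the problem of counting the points of $\frac12\ee+\N^n$ in a corner of given volume. We do so by removing one slab at a time. Slicing is also the basis of recent work on lattice points in a single simplex \cite{LYZ}; here the region is a union of simplices, and only its volume is prescribed.

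For $n\ge2$, set
$$
P(z)=\binom{z+n/2}{n},\qquad Q(z)=P(z+\tfrac12)-P(z-\tfrac12)=\binom{z+(n-1)/2}{n-1}.
$$
The roots of $P$ are real and the largest is $n/2-1$. So $P$ is nonnegative and strictly increasing on $[n/2-1,\infty)$.

\begin{lem}\label{key}
Let $\mu\ge(n-1)/2$, $\xi\ge1$ and $X=\xi^{n-1}$. Then
$$
Q(\xi\mu)\le P(\mu+X/2)-P(\mu-X/2),
$$
and the inequality is strict if $\xi>1$.
\end{lem}

\begin{proof}
For $z\ge(n-1)/2$, put $v=z-(n-1)/2$ and
$$
H(z)=\frac{Q'(z)}{Q(z)}=\sum_{j=1}^{n-1}\frac1{v+j},\qquad Y(z)=(z+\tfrac12)H(z)=\sum_{j=1}^{n-1}\frac{v+n/2}{v+j}.
$$
The function $Y$ is nonincreasing. Indeed, the terms with indices $j$ and $n-j$ add up to $2/(1-a^2/(v+n/2)^2)$, where $a=j-n/2$.

Since $\mu$ exceeds all roots of $P$, the Taylor coefficients of $P$ at $\mu$ are positive. Hence $G(X)=P(\mu+X/2)-P(\mu-X/2)$ is a polynomial in $X$ with nonnegative coefficients, and $G(1)=Q(\mu)$. The weighted inequality of arithmetic and geometric means gives
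$$
G(X)\ge Q(\mu)X^\gamma,\qquad\gamma=G'(1)/G(1).
$$
Differentiating the identity $P(z+\frac12)+P(z-\frac12)=\frac{2z+1}{n}Q(z)$, we find $\gamma=(Y(\mu)+1)/n$. On the other hand $vH(z)<n-1$, so for $z\ge\mu$
$$
zH(z)=\frac{n-1}{n}Y(z)+\frac{vH(z)}{n}<\frac{n-1}{n}\bigl(Y(z)+1\bigr)\le(n-1)\gamma.
$$
Integrating against $dz/z$ from $\mu$ to $\xi\mu$ gives $Q(\xi\mu)\le Q(\mu)X^\gamma$, strictly if $\xi>1$.
\end{proof}

\begin{prop}\label{count}
Let $K\subset\R^n_+$ be a corner of radius $\rho$ that contains exactly $M\ge1$ points of $\frac12\ee+\N^n$. Then $\rho\ge n/2$ and
$$
M\le\binom{\rho+n/2}{n}.
$$
If equality holds, then $k=\rho-n/2$ is an integer and $\frac12\ee+k\ee_1\in K$.
\end{prop}

\begin{proof}
Since $\frac12\ee\in K$, some weight has $|w|\le2$, and $\rho\ge n/2$ by \eqref{amgm}. For the rest we use induction on $n$, and then on $M$. If $n=1$, then $M=\lfloor\rho+1/2\rfloor$ and the assertions are clear.

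Let $n\ge2$, and put $r=r(1/2)$ and $\rho'=\rho(1)$. Write $M=M_0+M'$, where $M_0\ge1$ counts the points with first coordinate $1/2$. Induction applied to the slice $K_{1/2}$ gives $r\ge(n-1)/2$ and $M_0\le Q(r)$. By convexity there is $s>0$ such that
\begin{equation}\label{tangent}
r(y)\ge\bigl(r-s(y-\tfrac12)\bigr)_+\qquad(y\ge0).
\end{equation}

Suppose first that $M'=0$. By \eqref{fubini} and \eqref{tangent}, $\rho^n\ge(r+s/2)^n/s$. As a function of $s>0$, the right side is smallest at $s=2r/(n-1)$. Write this number as $\xi^n$, so that $\xi\ge1$, and put $X=\xi^{n-1}$ and $\mu=r/\xi=(n-1)X/2$. Then $\rho\ge\mu+X/2$. Also $\mu-X/2\ge n/2-1$, so $P(\mu-X/2)\ge0$. Lemma~\ref{key} gives
$$
M\le Q(\xi\mu)\le P(\mu+X/2)\le P(\rho).
$$
Equality forces $\xi=1$ and $\rho=\mu+1/2=n/2$, as required.

Suppose now that $M'\ge1$. Induction applied to $K^1$ gives $\rho'\ge n/2$ and $M'\le P(\rho')$. By Lemma~\ref{slices}, $\rho'\le r(1)\le r-1/2$. Hence there is a unique $\xi\ge1$ with
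$$
r=\xi\rho'+\xi^n/2.
$$
Put $s_0=\xi^n$ and $X=\xi^{n-1}$. Integrating \eqref{tangent} over $[1,\infty)$, we get
$$
\frac{(r-s/2)_+^n}{s}\le\rho'^{\,n}=\frac{(r-s_0/2)^n}{s_0},
$$
so $s\ge s_0$. The integral $\int_{-1/2}^{1/2}(r-sy)_+^{n-1}dy$ is an even convex function of $s$, hence nondecreasing for $s\ge0$. Integrating \eqref{tangent} over $[0,1]$ therefore gives
$$
\rho^n-\rho'^{\,n}\ge\frac{(r+s_0/2)^n-(r-s_0/2)^n}{s_0}=(\rho'+X)^n-\rho'^{\,n}.
$$
Thus $\rho\ge\rho'+X$. Lemma~\ref{key}, with $\mu=r/\xi=\rho'+X/2$, yields
$$
M\le P(\rho')+Q(\xi\mu)\le P(\rho'+X)\le P(\rho).
$$
Equality forces $\xi=1$, $\rho=\rho'+1$ and $M'=P(\rho')$. The last assertion then follows from the same assertion for $K^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Let $J=\J(\fa^c)$, and take $W$ as in Proposition~\ref{model}. Since $J\subseteq\mm^{k+1}$, we have $x_1^k\notin\ini(J)$. By (c), some $w\in W$ satisfies $|w|+kw_1\le c$. By (b),
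\begin{equation}\label{axis}
c\ge\sigma(\fa)+k/e_1.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Keep $J$ and $W$ as above, and write $\sigma=\sigma(\fa)$. Then $\sigma\le\phi_W(\ee)\le c$. If $x^u\notin\ini(J)$, superadditivity gives
$$
\phi_W(u+\tfrac12\ee)\le\phi_W(u+\ee)-\tfrac12\phi_W(\ee)\le c-\sigma/2.
$$
So the corner $K=(c-\sigma/2)K_W$ contains $u+\frac12\ee$ for each of the $\ell(R/J)$ standard monomials $x^u$. By Propositions~\ref{count} and~\ref{model}(a),
$$
k+n/2\le\rho(K)\le(c-\sigma/2)\,e(\fa)^{1/n}.
$$
This is \eqref{ineq-main}.

Suppose that equality holds. Then equality holds in Proposition~\ref{count}, and every point of $\frac12\ee+\N^n$ in $K$ comes from a standard monomial. Hence $k$ is an integer and $x_1^k\notin\ini(J)$. This is all that was used to prove \eqref{axis}, so
$$
2c-\sigma\ge\sigma+2k/e_1\ge(n+2k)\,e(\fa)^{-1/n}.
$$
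Both inequalities must be equalities. In particular $\sigma=ne(\fa)^{-1/n}$, so all the ratios $e_{j-1}/e_j$ coincide, $e(\fa)=e_1^n$, and $ce_1=n+k$. Since $\fa\subseteq\mm^{e_1}$, Rees's theorem \cite[Theorem~11.3.1]{HS} gives $\overline\fa=\mm^{e_1}$. The converse is a direct computation.
\end{proof}

\section{Proof of Theorem~\ref{lct}}\label{S-lct}

There are two steps. We first bound the colength of the multiplier ideal from above by means of finitely many arcs and a determinant of Vandermonde type; the arcs play the role of Fekete points. We then thicken these arcs by the Frobenius morphism, and the same determinant bounds the multiplicity from below. Each arc enters the first bound with the full order of a Jacobian, and the second with only half of it. The difference produces the term $\lct(\fa)/2$.

If $n=1$ and $\fa=\mm^a$, then \eqref{ineq-lct} reads $ac-1/2\ge\lfloor ac\rfloor-1/2$, and the theorem is clear. So let $d=n-1\ge1$. We work in $S$, take $t=x_n$, and put
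$$
J=\J(\fa^c),\qquad N=\ell(S/J),\qquad r=\ell(S/(J,t)).
$$

Fix a log resolution $Y\to\mathbb A^n$ of $\fa$ that is an isomorphism away from the origin. For each exceptional divisor $E$, let $a_E=\ord_E(\fa)$ and $b_E=\ord_E(t)\ge1$, and let $A_E=1+\ord_E(K_{Y/\mathbb A^n})$. Thus
$$
J=\{g\in S\mid\ord_E(g)>ca_E-A_E\text{ for all }E\},\qquad\lct(\fa)=\min_EA_E/a_E.
$$
Choose an integer $b\ge1$ such that all $b/b_E$ and $cb/b_E$ are integers, and set
$$
\alpha_E=\frac{b\,a_E}{b_E},\qquad\beta_E=\frac{b\,(A_E-b_E)}{b_E},\qquad h_E=c\alpha_E-\beta_E-b=\frac{b}{b_E}(ca_E-A_E).
$$
These are integers, and
\begin{equation}\label{lct-E}
\lct(\fa)\,\alpha_E\le\beta_E+b.
\end{equation}

Let $T=\kappa[z,x_1,\dots,x_d]$, which contains $S$ via $t=z^b$. Take a closed point of $E$ that lies on no other component of the divisor of $t$ on $Y$. In the henselization of $Y$ at this point, choose regular parameters $y_0,\dots,y_d$ with $t=y_0^{b_E}$. The substitution $y_0=z^{b/b_E}$ defines a homomorphism of $\kappa[z]$-algebras
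$$
\Gamma\colon T\longrightarrow\kappa[[z,y_1,\dots,y_d]].
$$
We call $\Gamma$ a \emph{chart} along $E$. Its \emph{arc} is the map $\gamma\colon T\to\kappa[[z]]$ obtained by setting $y_1=\dots=y_d=0$. Below, $\ord$ denotes the order in $z$. We have $\Gamma(x_i)\in(z)$ and
\begin{equation}\label{chart}
\Gamma(\fa)\subseteq(z^{\alpha_E}),\qquad\ord\det\Bigl(\frac{\partial\Gamma(x_i)}{\partial y_j}\Bigr)_{1\le i,j\le d}\Big|_{y=0}=\beta_E.
\end{equation}
The second formula holds because $dt\wedge dx_1\wedge\dots\wedge dx_d$ vanishes to order $A_E-1$ along $E$, while $dt=b_Ey_0^{b_E-1}dy_0$. For nonzero $g\in S$ we have $\ord\gamma(g)\ge(b/b_E)\ord_E(g)$, with equality when the point of $E$ is general. For a chart $\Gamma_j$, we write $\gamma_j$ for its arc, and $\alpha_j,\beta_j,h_j$ for the numbers attached to its divisor.

\begin{lem}\label{fekete}
There are charts $\Gamma_1,\dots,\Gamma_r$ and polynomials $g_1,\dots,g_r\in T$ such that $\delta=\ord\det(\gamma_j(g_i))$ is finite and
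$$
bN\le\sum_{j=1}^r(c\alpha_j-\beta_j)-\delta.
$$
\end{lem}

\begin{proof}
Let $J'\subset T$ be the ideal of all $g$ such that $\ord\gamma(g)>h_E$ for every $E$ and every chart along $E$. It contains a power of $(z,x_1,\dots,x_d)$. Multiplying $z$ by a $b$-th root of unity permutes the charts, since it amounts to multiplying $y_0$ by a $b_E$-th root of unity. So $J'$ is stable under this action, and
$$
J'=\bigoplus_{i=0}^{b-1}z^iJ_i,\qquad J_i=\{g\in S\mid(b/b_E)\ord_E(g)>h_E-i\text{ for all }E\}.
$$
Here $J_0=J$ and $J_i\subseteq(J:t)$. Since $\ell(S/(J:t))=N-r$, we get
\begin{equation}\label{basechange}
\ell(T/J')\ge bN-(b-1)r,\qquad T/(J',z)=S/(J,t).
\end{equation}

Let $\OO=\kappa[[z]]$. By \eqref{basechange}, the $\OO$-module $T/J'$ has a minimal system of $r$ generators $g_1,\dots,g_r\in T$. Thus $T/J'\cong\OO^r/U$ with $U\subseteq z\OO^r$. To the arc $\gamma$ of a chart along $E$, attach the vector
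$$
v_\gamma=z^{-h_E-1}\bigl(\gamma(g_1),\dots,\gamma(g_r)\bigr)\in\kappa((z))^r.
$$
By the definition of $J'$, the lattice $U$ is dual to $\Lambda=\OO^r+\sum_\gamma\OO v_\gamma$. The inclusion $U\subseteq z\OO^r$ therefore says that $\OO^r\subseteq z\Lambda$. By Nakayama's lemma, $\Lambda$ has a basis of the form $v_{\gamma_1},\dots,v_{\gamma_r}$. Hence
$$
\ell(T/J')=\ell(\Lambda/\OO^r)=-\ord\det(v_{\gamma_1},\dots,v_{\gamma_r})=\sum_{j=1}^r(h_j+1)-\delta.
$$
Together with \eqref{basechange}, this gives $bN\le\sum(h_j+b)-\delta$.
\end{proof}

\begin{lem}\label{frobenius}
Let $\Gamma_1,\dots,\Gamma_r$ be charts, and let $g_1,\dots,g_r\in T$ be such that $\delta=\ord\det(\gamma_j(g_i))$ is finite. Then, for every real $s>0$,
$$
b\,\frac{s^ne(\fa)}{n!}\ \ge\ \sum_{j=1}^r\Bigl(s\alpha_j-\frac{\beta_j}2\Bigr)-\delta.
$$
\end{lem}

\begin{proof}
Write $e=e(\fa)$. Choose $f_1,\dots,f_n\in\fa$ generating a reduction of $\fa$ at the origin, and let $\mathfrak q=(f_1,\dots,f_n)$. Then $\mathfrak q$ has colength $e$ at the origin, so $\mathfrak q+\mm^e$ and $\mathfrak q+\mm^{e+1}$ both have colength $e$.

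We reduce these data to positive characteristic. Each chart comes from a pointed \'etale neighborhood, which can be defined over a finitely generated subring of $\kappa$. Hence the coefficients of all the series $\Gamma_j(x_i)$ lie in one finitely generated subring $B\subset\kappa$. Enlarge $B$ so that it contains the coefficients of the $f_i$ and $g_i$. Invert the leading coefficients of $\det(\gamma_j(g_i))$ and of the determinants in \eqref{chart}, as well as minors witnessing the two colengths above. Now reduce modulo a maximal ideal of $B$, with finite residue field $\F$ of characteristic $p$, and keep the same notation. The numbers $\delta$ and $\beta_j$ are unchanged, and $\Gamma_j(\mathfrak q)\subseteq(z^{\alpha_j})$. By Nakayama's lemma, $\mathfrak q$ is a parameter ideal of colength $e$ in $\F[[x_1,\dots,x_d,t]]$. Put $\OO=\F[[z]]$ and $\widehat T=\F[[z,x_1,\dots,x_d]]$. Then
\begin{equation}\label{powers}
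\ell(\widehat T/\mathfrak q^m\widehat T)=b\,e\binom{m+n-1}{n}\qquad(m\ge1).
\end{equation}

Let $q$ be a power of $p$, and let $C=\OO[[y_1,\dots,y_d]]/(y_1^q,\dots,y_d^q)$. This is a free $\OO$-module with basis $y^\nu$, $\nu\in\{0,\dots,q-1\}^d$. The charts induce an $\OO$-linear map $\widehat T\to C^r$. Let $\Theta$ be the square matrix, of size $rq^d$, whose columns are the images of the elements
$$
g_i^q\,x^\mu,\qquad1\le i\le r,\quad\mu\in\{0,\dots,q-1\}^d.
$$
We claim that
\begin{equation}\label{det}
\ord\det\Theta=q^n\delta+q^d\,\frac{q-1}2\sum_{j=1}^r\beta_j.
\end{equation}
In $C$ we have $\Gamma_j(g_i^q)=\gamma_j(g_i)^q\in\OO$. So, if $B_j$ is the matrix of the elements $\Gamma_j(x^\mu)$ in the basis $y^\nu$, then
$$
\Theta=\operatorname{diag}(B_1,\dots,B_r)\cdot\bigl((\gamma_j(g_i)^q)_{j,i}\otimes\mathrm{Id}_{q^d}\bigr).
$$
The determinant of the second factor has order $q^d\cdot q\delta$. To compute $\det B_j$, replace each $x_i$ by $x_i-\gamma_j(x_i)$, which is a unitriangular change of the elements $x^\mu$. The matrix becomes block triangular for the degree in $y$. Its diagonal blocks describe the action on $C$ of the linear substitution given by the Jacobian matrix in \eqref{chart}. In characteristic $p$, every linear substitution acts on $C$, and the invertible ones act by automorphisms. By the Smith normal form, we may therefore assume that the substitution is diagonal. Each of its entries then occurs in $\det B_j$ with exponent $\sum_\mu\mu_1=q^d(q-1)/2$. This proves \eqref{det}.

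The composite map $\widehat T\to\bigoplus_jC/z^{m\alpha_j}C$ kills $\mathfrak q^m\widehat T$, and its cokernel has length at most $\ord\det\Theta$. By \eqref{powers} and \eqref{det},
$$
b\,e\binom{m+n-1}{n}\ \ge\ q^dm\sum_j\alpha_j-q^n\delta-q^d\,\frac{q-1}2\sum_j\beta_j.
$$
Take $m=\lceil sq\rceil$, divide by $q^n$, and let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lct}]
Apply Lemma~\ref{frobenius} to the data of Lemma~\ref{fekete}, with $s=c-\lct(\fa)/2$. This is positive, since $c\ge\lct(\fa)$. Using \eqref{lct-E}, we get
$$
b\,\frac{s^ne(\fa)}{n!}\ \ge\ \sum_j(c\alpha_j-\beta_j)-\delta+\frac12\sum_j\bigl(\beta_j-\lct(\fa)\alpha_j\bigr)\ \ge\ bN-\frac{br}2.
$$
This proves \eqref{ineq-lct}. Now write $N=\binom{n+l}{n}$ with $l\ge k$. By \eqref{restriction} and Lemmas~\ref{borel} and~\ref{green}, $r\le\binom{n-1+l}{n-1}$. Hence
$$
N-\frac r2\ \ge\ \frac1{n!}\Bigl(l+\frac n2\Bigr)\prod_{j=1}^{n-1}(l+j),
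$$
and the right side increases with $l$.
\end{proof}

\section{The formula on lengths in arbitrary dimension}\label{S-length}

To prove Theorem~\ref{intro-length}, we pair Proposition~\ref{count} with a lower bound for the number of lattice points in a corner.

\begin{lem}\label{lower}
If the corner $K=K_W$ has radius $\rho$, then
$$
L:=\#\{u\in\N^n\mid\phi_W(u)<1\}\ \ge\ B(\rho):=\binom{\rho+n-1}{n}.
$$
\end{lem}

\begin{proof}
We use induction on $n$ and on $L$. If $n=1$, then $L=\lceil\rho\rceil$. Let $n\ge2$. By Lemma~\ref{slices}, $r(0)=\xi\rho$ for some $\xi\ge1$. Put $X=\xi^{n-1}$. By \eqref{fubini}, the convex function $\rho(y)$ has derivative $-X$ at $0$, so $\rho(1)\ge(\rho-X)_+$. Put
$$
C(z)=B(z)-B(z-1)=\binom{z+n-2}{n-1}.
$$
Counting separately the points with $u_1=0$ and those with $u_1\ge1$, we obtain $L\ge C(\xi\rho)+B((\rho-X)_+)$. So it suffices to prove
\begin{equation}\label{BC}
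B(\rho)-B\bigl((\rho-X)_+\bigr)\le C(\xi\rho).
\end{equation}

If $\rho\le1$, then $B(\rho)=\frac{\rho+n-1}{n}C(\rho)\le C(\xi\rho)$. Otherwise, since $C$ is increasing, we may assume that $1\le X\le\rho$. The two sides of \eqref{BC} agree at $X=1$, and we compare the derivatives of their logarithms with respect to $\log X$. Let $H=\sum_{j=0}^{n-2}1/(\rho+j)$. For the right side the derivative is
$$
\frac1{n-1}\sum_{j=0}^{n-2}\frac{\xi\rho}{\xi\rho+j}\ \ge\ \frac{\rho H}{n-1}.
$$
For the left side it is
$$
\Bigl(\int_0^1\frac{B'(\rho-X+\theta X)}{B'(\rho-X)}\,d\theta\Bigr)^{-1}.
$$
The roots of $B'$ are real and negative, so $B'$ is increasing and log-concave on $[0,\infty)$. Hence the integrand increases with $X$, and the derivative is at most its value at $X=1$. As $B(z-1)=\frac{z-1}{n}C(z)$, this value is $(1+(\rho-1)H)/n$. It is at most $\rho H/(n-1)$, because $(\rho+n-1)H\ge n-1$.
\end{proof}

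\begin{proof}[Proof of Theorem~\ref{intro-length}]
Let $\fb=\ini(\fa)$, let $W$ be the set of weights given by Lemma~\ref{borel}, and put $\rho=\rho(K_W)$. By \eqref{howald}, the ideal $I=\J(\fb)$ is strongly stable. By \eqref{semi} it is proper, and $I\mm^{n-1}\subseteq\ini(\J(\fa)\mm^{n-1})$.

Write $\ell(S/I)=\binom{n+k}{n}$ with $k\ge0$. For each $x^u\notin I$, the point $u+\frac12\ee$ lies in $(1-\frac12\phi_W(\ee))K_W$. Proposition~\ref{count} gives
$$
\bigl(1-\tfrac12\phi_W(\ee)\bigr)\rho\ge k+n/2.
$$
Since $\rho\,\phi_W(\ee)\ge n$ by \eqref{amgm}, it follows that $\rho\ge n+k$. Lemmas~\ref{lower} and~\ref{green} now yield
$$
\ell(R/\fa)=\ell(S/\fb)\ge\binom{2n+k-1}{n}\ge\ell(S/I\mm^{n-1})\ge\ell\bigl(R/\J(\fa)\mm^{n-1}\bigr).\qedhere
$$
\end{proof}

\section{Results in positive characteristic}\label{S-p}

In this section $(R,\mm)$ is a regular local ring of dimension $n$, essentially of finite type over a perfect field of characteristic $p>0$, and $\fa$ is $\mm$-primary. Let $\tau(\fa^c)$ be the generalized test ideal of Hara and Yoshida \cite{HY}. By \cite{BMS}, it is the smallest ideal $I$ such that $\fa^{\lceil cq\rceil}\subseteq I^{[q]}$ for all powers $q$ of $p$. For monomial ideals it is given by Howald's formula \eqref{howald}; see \cite{HY} or \cite[Section~5]{dF}.

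\begin{thm}
Theorems~\ref{main}, \ref{order} and~\ref{intro-length} hold in this setting, with $\tau(\fa^c)$ in place of $\J(\fa^c)$.
\end{thm}

\begin{proof}
Let $J=\tau(\fa^c)$, which we may assume to be proper. The inclusions $\fa^{\lceil cq\rceil}\subseteq J^{[q]}$ survive completion and extension of the coefficient field. So we may regard $\fa$ and $J$ as ideals of $S$ satisfying these inclusions. We have $\ini(J)^{[q]}\subseteq\ini(J^{[q]})$, and equality holds because both ideals have colength $q^n\ell(S/J)$. For every $m\ge1$ it follows that
$$
\ini(\fa^m)^{\lceil cq/m\rceil}\subseteq\ini\bigl(\fa^{\lceil cq\rceil}\bigr)\subseteq\ini(J)^{[q]}.
$$
Hence $\tau(\ini(\fa^m)^{c/m})\subseteq\ini(J)$, which replaces \eqref{semi}. The remaining arguments in Proposition~\ref{model} and in Sections~\ref{S-main} and~\ref{S-length} use only \eqref{howald}, the first assertion of Lemma~\ref{borel}, and facts that do not depend on the characteristic.
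\end{proof}

\begin{thebibliography}{dFEM2}

\bibitem[Bai1]{Bai1} B. Baily, \emph{Homogeneous ideals with minimal singularity thresholds}, arXiv:2603.08698.

\bibitem[Bai2]{Bai2} B. Baily, \emph{A numerical characterization of monomial valuations via Demailly--Pham's inequality}, arXiv:2612.35295.

\bibitem[Biv]{Biv} C. Bivi\`a-Ausina, \emph{Log canonical threshold and diagonal ideals}, arXiv:1502.05163.

\bibitem[BMS]{BMS} M. Blickle, M. Musta\c t\u a and K. E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[dF]{dF} T. de Fernex, \emph{Length, multiplicity, and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3717--3731.

\bibitem[dFEM1]{dFEM1} T. de Fernex, L. Ein and M. Musta\c t\u a, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem[dFEM2]{dFEM2} T. de Fernex, L. Ein and M. Musta\c t\u a, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003), 219--236.

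\bibitem[DP]{DP} J.-P. Demailly and H. H. Pham, \emph{A sharp lower bound for the log canonical threshold}, Acta Math. \textbf{212} (2014), 1--9.

\bibitem[Eis]{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Gre]{Gre} M. Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem[HY]{HY} N. Hara and K. Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3143--3174.

\bibitem[How]{How} J. Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.

\bibitem[JM]{JM} M. Jonsson and M. Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

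\bibitem[KT]{KT} A. Khovanskii and V. Timorin, \emph{On the theory of coconvex bodies}, Discrete Comput. Geom. \textbf{52} (2014), 806--823.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LYZ]{LYZ} Z. Liu, S. S.-T. Yau and H. Zuo, \emph{Yau's number-theoretic conjecture and sharp spectral bounds for quantum harmonic oscillators}, arXiv:2610.17704.

\bibitem[Mus]{Mus} M. Musta\c t\u a, \emph{On multiplicities of graded sequences of ideals}, J. Algebra \textbf{256} (2002), 229--249.

\bibitem[Pha]{Pha} H. H. Pham, \emph{Mixed Monge--Amp\`ere masses of real order and log canonical thresholds}, arXiv:2612.29182.

\end{thebibliography}

\end{document}
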